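\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Dab}{\mathrm{Def}_{\mathrm{ab}}}
\newcommand{\Dlin}{\mathrm{Def}_{\mathrm{lin}}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathfrak{a}}
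\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\FFF}{\mathfrak{f}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\mmod}{\mathsf{mod}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\Qmod}{\mathsf{Qmod}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\ooo}{\mathcal{O}}

\title{Abelian deformations and finite windows in $\Z$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ccc$ be a Grothendieck category with a $\Z$-generating sequence and associated $\Z$-algebra $\AAA$. Assuming vanishing conditions and a geometric helix, De Deken and Lowen identified the abelian deformations of $\ccc$ with the linear deformations of a finite window of $\AAA$. We replace the helix by a finiteness condition which holds for all ample line bundles, and we remove the vanishing conditions by marking the abelian deformations with lifts of the objects in the window. For a projective scheme with $H^0(\ooo)=k$ and a sufficiently ample line bundle, four objects suffice in every dimension, and four is optimal. The markings can be forgotten exactly when $H^1(\ooo)=H^2(\ooo)=0$. For smooth varieties in characteristic zero, we show that every deformation of the window extends to $\AAA$. For singular surfaces, no uniform length of window has this property.
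\end{abstract}

\maketitle

\section{Introduction}

A non-commutative deformation of a projective variety $X$ can be given intrinsically, as a deformation of the abelian category $\Qch(X)$ in the sense of \cite{LV1}. It can also be given in coordinates, as a deformation of an algebra from which the category is recovered. For planes and quadrics, this algebra can be taken to be either a $\Z$-algebra or a finite dimensional piece of one \cite{BP,VdB}.

De Deken and Lowen \cite{DL} gave a general explanation. Let $(\ooo(n))_{n\in\Z}$ be a $\Z$-generating sequence of flat objects in a Grothendieck category $\ccc$, with $\Z$-algebra $\AAA$. For an interval $J\subseteq\Z$, we call the full subcategory $\AAA_J$ of $\AAA$ on the objects in $J$ a \emph{window}. Suppose that $\Ext^{1,2}_\ccc(\ooo(m),V\otimes_k\ooo(n))=0$ for all $m\le n$ and $V\in\mmod(k)$, and that the sequence is a geometric helix of which $J$ indexes a thread. Then \cite[Theorems 4.5 and 5.15]{DL} give equivalences
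\begin{equation}\label{eqDL}
\Dab(\ccc)\overset{\lambda}{\longleftarrow}\Dlin(\AAA)\overset{\rho_J}{\lra}\Dlin(\AAA_J),
\end{equation}
where $\lambda(\BBB)=\Qmod(\BBB)$ and $\rho_J$ is restriction. The helix is only needed for $\rho_J$. It is a strong requirement: it provides a full exceptional collection, which most varieties, and many Fano varieties, do not have. Moreover a thread on a variety $X$ has at least $\dim X+1$ members.

A finite dimensional model is also available when $X$ has a tilting bundle, see \cite[Theorem 3.18]{BW}. For general $X$, Behrend and Noohi \cite{BN} relate the Hochschild cohomology of a homogeneous coordinate ring to that of $\Qch(X)$, and they describe the moduli of graded algebras as a limit over all truncations. Finite truncations are used for commutative moduli problems in \cite{CK}. The Koszul deformation principle \cite[Chapter 6]{PP}, by which flatness of Koszul algebras is decided in degree three, suggests that very short windows should be enough. In this paper we show that this is so, with no assumption on the derived category.

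In \S\ref{pardense} we introduce \emph{$2$-dense} functors $\AAA\lra\ccc$. Their images need not generate $\ccc$. Nevertheless, every linear deformation of $\AAA$ determines an abelian deformation of $\ccc$ (Theorem \ref{thmdense}).

In \S\ref{parwin} we apply this to windows. A \emph{$J$-marking} of an abelian deformation consists of lifts of the objects of the window to which all morphisms of the window lift. Our main result, Theorem \ref{main}, is an equivalence
$$\Dab(\ccc,J)\lra\Dlin(\AAA_J)$$
between $J$-marked abelian deformations and linear deformations of the window. It holds for $J=\Z$, for the threads of a geometric helix, and for every finite $J$ with at least $w$ elements, where the \emph{width} $w$ depends only on the first terms of certain resolutions. Over a field no vanishing of $\Ext^1$ or $\Ext^2$ between the $\ooo(n)$ is required. Both theorems of \cite{DL} follow, over the same ground rings and with a weaker vanishing condition (Corollary \ref{cormain}).

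In \S\ref{parproj} we consider a projective scheme $X$ over a field $k$ with $H^0(X,\ooo)=k$. Every ample line bundle has finite width, and a sufficiently ample one has width at most four. For the latter, the deformations of the four-object algebra $\AAA_{[0,3]}$ are the deformations of $\Qch(X)$ together with lifts of four line bundles, and forgetting these gives an equivalence
$$\Dlin(\AAA_{[0,3]})\lra\Dab(\Qch(X))$$
if and only if $H^1(X,\ooo)=H^2(X,\ooo)=0$ (Theorem \ref{thmproj}). This applies to all smooth Fano varieties in characteristic zero. Three objects do not suffice, whichever objects one takes (Proposition \ref{propthree}). We also show that $\rho_J$ is an equivalence for long enough $J$ if and only if $H^1(X,\ooo)=0$ (Theorem \ref{thmres}).

In \S\ref{parpow} we ask whether four objects are still enough for $\rho_J$ when $H^2(X,\ooo)\neq0$. For smooth $X$ in characteristic zero they are: if three powers of an ample line bundle lift to an abelian deformation, then all powers do (Theorem \ref{thmsmooth}). For singular $X$ the answer is negative, and there is no uniform bound even for surfaces (Proposition \ref{propsing}). We do not settle this last question for smooth varieties in positive characteristic.

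\section{Dense functors and deformations}\label{pardense}

In this section we construct an abelian deformation of $\ccc$ from a linear deformation of a category which may be far too small to generate $\ccc$. We do so by deforming the injectives of $\ccc$ inside a module category. The idea of comparing two categories through a bimodule comes from the theory of Hochschild complexes \cite{Ke,LV2}.

\subsection{Preliminaries}\label{parprel}
Let $R\lra k$ be a surjection of coherent commutative rings whose kernel $I$ is finitely generated and nilpotent. Put $V_j=I^j/I^{j+1}\in\mmod(k)$. Let $\ccc$ be a flat $k$-linear Grothendieck category. Flat and coflat objects, and linear and abelian deformations, are as in \cite{LV1} and \cite[\S 4.1]{DL}. All deformations are flat. A morphism of deformations is an equivalence together with an identification of its reduction with the identity, taken up to compatible natural isomorphism. Thus deformation functors take values in groupoids. All our comparison functors commute with reduction along surjections $R'\lra R$.

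Flat objects are reduced by $k\otimes_R-$ and coflat objects by $\Hom_R(k,-)$. A \emph{lift} of an object includes an isomorphism of its reduction with that object. We use the following results.

\begin{enumerate}
\item[(D1)] \cite[Propositions 2.9, 2.10, 3.4]{LV1} For $V\in\mmod(k)$ we have
$$\ccc(V\otimes_kC,C')=\Hom_k(V,\ccc(C,C'))=\ccc(C,\Hom_k(V,C')).$$
Injectives are coflat. If $P$ is flat and $E$ is injective, then $\ccc(P,E)$ is a coflat $k$-module. In module categories, flatness and coflatness are tested objectwise.
\item[(D2)] \cite[\S\S 6, 8]{LV1} If $\BBB$ deforms $\AAA$, then $\Mod(\BBB)$ deforms $\Mod(\AAA)$. If $\ddd$ deforms $\ccc$, then $\ddd$ is Grothendieck and $\Hom_R(k,-):\Inj(\ddd)\lra\Inj(\ccc)$ is a linear deformation. Up to equivalence, every linear deformation of $\Inj(\ccc)$ arises in this way.
\item[(D3)] \cite[Theorem A]{L1} Consider a coflat lift of $C$ over $R/I^j$, $j\geq1$. The obstruction to lifting it over $R/I^{j+1}$ lies in $\Ext^2_\ccc(\Hom_k(V_j,C),C)$. If it vanishes, the isomorphism classes of lifts form a torsor under $\Ext^1_\ccc(\Hom_k(V_j,C),C)$. For flat lifts the groups are $\Ext^{i}_\ccc(C,V_j\otimes_kC)$.
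\end{enumerate}

Recall that $D\longmapsto\ddd(D,-)$ identifies $\ddd^{\mathrm{op}}$ with the category of finitely presented covariant functors on $\Inj(\ddd)$. By \emph{Nakayama} we mean that a map of $R$-modules with flat target is bijective as soon as it is bijective modulo $I$. The next lemma is the usual base change argument.

\begin{lemma}\label{lemhom}
Let $P,Q$ be flat objects in a deformation $\ddd$ of $\ccc$, with reductions $P_0,Q_0$.
\begin{enumerate}
\item Suppose that $V\otimes_k\ccc(P_0,Q_0)\lra\ccc(P_0,V\otimes_kQ_0)$ is bijective for all $V\in\mmod(k)$ and that $\ddd(P,Q)\lra\ccc(P_0,Q_0)$ is surjective. Then $\ddd(P,Q)$ is flat over $R$ and $k\otimes_R\ddd(P,Q)=\ccc(P_0,Q_0)$.
\item Both hypotheses of (1) hold if $\Ext^1_\ccc(P_0,V\otimes_kQ_0)=0$ for all $V\in\mmod(k)$.
\end{enumerate}
Dually, if $M,N$ are coflat and $\Ext^1_\ccc(\Hom_k(V,M_0),N_0)=0$ for all $V\in\mmod(k)$, then $\ddd(M,N)$ is flat with reduction $\ccc(M_0,N_0)$.
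\end{lemma}

\begin{proof}
(1) The functor $T(Y)=\ddd(P,Y\otimes_RQ)$ on $\mmod(R)$ is left exact. By hypothesis, $Y\otimes_RT(R)\lra T(Y)$ is surjective when $IY=0$. Using $0\to IY\to Y\to Y/IY\to0$ and induction, it is surjective for all $Y$. So $T$ preserves surjections and is exact. Hence $T=-\otimes_RT(R)$, and $T(R)$ is flat.

(2) The functor $V\longmapsto\ccc(P_0,V\otimes_kQ_0)$ is exact, which gives the first hypothesis. Since $P$ is flat, an extension of $P$ by an object $C\in\ccc$ remains exact under $k\otimes_R-$, and it is the pullback of its reduction. So $\Ext^1_\ccc(P_0,C)\lra\Ext^1_\ddd(P,C)$ is surjective. Filtering $I$ by its powers we find $\Ext^1_\ddd(P,I\otimes_RQ)=0$, which gives the second hypothesis.

For the last statement, apply this to the opposite categories.
\end{proof}

\subsection{Deformations of a $2$-dense functor}
Let $\AAA$ be a small flat $k$-linear category and let $u:\AAA\lra\ccc$ be a $k$-linear functor taking flat values. Put
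$$u^*:\ccc\lra\Mod(\AAA):C\longmapsto\ccc(u(-),C).$$

\begin{definition}
The functor $u$ is \emph{$2$-dense} if $u^*$ is fully faithful on injectives and
$$\Ext^i_\AAA(u^*\Hom_k(V,E),u^*E')=0$$
for $i=1,2$, all $V\in\mmod(k)$ and all injectives $E,E'\in\ccc$.
\end{definition}

A \emph{deformation of $u$} consists of a linear deformation $\BBB$ of $\AAA$, an abelian deformation $\ddd$ of $\ccc$, and an $R$-linear functor $v:\BBB\lra\ddd$ taking flat values, together with a natural isomorphism $k\otimes_Rv\cong u$. Morphisms are pairs of morphisms of deformations commuting with the functors $v$ up to a given compatible isomorphism. We obtain a deformation functor $\Def(u)$.

\begin{theorem}\label{thmdense}
If $u$ is $2$-dense, then the forgetful functor $\Def(u)\lra\Dlin(\AAA)$ is an equivalence.
\end{theorem}

\begin{proof}
We construct a quasi-inverse. Let $\BBB$ be a deformation of $\AAA$. For $E$ injective, $u^*E$ is coflat and $\Hom_k(V,u^*E)=u^*\Hom_k(V,E)$ by (D1). By (D3), $u^*E$ has a coflat lift to $\Mod(\BBB)$. Let $\FFF$ be the category whose objects are the pairs of an injective $E$ and a coflat lift $N$ of $u^*E$, and whose morphisms are all morphisms of $\BBB$-modules. By Lemma \ref{lemhom}, $\FFF(N,N')$ is flat with reduction $\Hom_\AAA(u^*E,u^*E')=\ccc(E,E')$. So $\FFF$ is a linear deformation of $\Inj(\ccc)$. By (D2), there is an abelian deformation $\ddd_\BBB$ with $\Inj(\ddd_\BBB)\cong\FFF$. Write $F_N$ for the injective corresponding to $N$.

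Fix $A\in\BBB$ and consider the functor $N\longmapsto N(A)$ on $\FFF$. It has a finite filtration by the subfunctors $\Hom_R(R/I^j,N(A))$. Since $N$ is coflat, the successive quotients are
$$\Hom_k(V_j,\ccc(u(A),E))=\ccc(V_j\otimes_ku(A),E)=\ddd_\BBB(V_j\otimes_ku(A),F_N).$$
These are finitely presented functors of $N$, hence so is $N\longmapsto N(A)$. We obtain an object $v_\BBB(A)\in\ddd_\BBB$, functorial in $A$, with
\begin{equation}\label{eqrep}
\ddd_\BBB(v_\BBB(A),F_N)=N(A).
\end{equation}
For $Y\in\mmod(R)$ we have $\ddd_\BBB(Y\otimes_Rv_\BBB(A),F_N)=\Hom_R(Y,N(A))$. This is exact in $Y$ for every $N$, so $v_\BBB(A)$ is flat. For $Y=k$ it reads $\ccc(k\otimes_Rv_\BBB(A),E)=\ccc(u(A),E)$, naturally in $A$ and $E$. So $(\BBB,\ddd_\BBB,v_\BBB)$ is a deformation of $u$.

Now let $(\BBB,\ddd,v)$ be any deformation of $u$. For an injective $F\in\ddd$ with reduction $E$, the module $v^*F$ is a coflat lift of $u^*E$ by (D1). Thus $v^*:\Inj(\ddd)\lra\FFF$ is a functor between linear deformations of $\Inj(\ccc)$ which reduces to the identity. By Nakayama, it is fully faithful. It is essentially surjective because isomorphisms lift along a linear deformation. So it induces an equivalence $\ddd\cong\ddd_\BBB$, and by \eqref{eqrep} this equivalence carries $v$ to $v_\BBB$. Both constructions are natural with respect to equivalences and their isomorphisms. Hence $\BBB\longmapsto(\BBB,\ddd_\BBB,v_\BBB)$ is quasi-inverse to the forgetful functor.
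\end{proof}

\section{Windows in $\Z$-algebras}\label{parwin}

Let $(\ooo(n))_{n\in\Z}$ be a sequence of flat objects in $\ccc$. As in \cite{DL}, its $\Z$-algebra is given by
$$\AAA(n,m)=\begin{cases}\ccc(\ooo(-n),\ooo(-m))&\text{if }n\ge m\\0&\text{otherwise,}\end{cases}$$
and it comes with the functor $u:\AAA\lra\ccc:n\longmapsto\ooo(-n)$. We write $u_J$ for the restriction of $u$ to the window $\AAA_J$. In this section we describe $\Def(u_J)$ in terms of $\ccc$ alone, and we give a criterion for $u_J$ to be $2$-dense.

Throughout we assume that
\begin{equation}\label{eqB}
V\otimes_k\AAA(n,m)\cong\ccc(\ooo(-n),V\otimes_k\ooo(-m))\qquad(n\ge m,\ V\in\mmod(k))
\end{equation}
via the canonical map. This makes $\AAA$ flat. It is automatic over a field, and it follows from the vanishing condition of \cite{DL} by Lemma \ref{lemhom}.

\subsection{Marked deformations}

\begin{definition}
A \emph{$J$-marking} of a deformation $\ddd$ of $\ccc$ is a family of isomorphism classes of flat lifts $P_n$ of $\ooo(-n)$, for $n\in J$, such that $\ddd(P_n,P_m)\lra\AAA(n,m)$ is surjective for $n\ge m$. We write $\Dab(\ccc,J)$ for the groupoid of $J$-marked deformations and morphisms preserving the marking.
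\end{definition}

The fibre of $\Dab(\ccc,J)\lra\Dab(\ccc)$ over $\ddd$ is the set of $J$-markings of $\ddd$. So this functor is fully faithful, respectively essentially surjective, if and only if every $\ddd$ has at most one, respectively at least one, $J$-marking.

\begin{proposition}\label{propmark}
The functor $\Def(u_J)\lra\Dab(\ccc,J)$ which sends $(\BBB,\ddd,v)$ to $\ddd$ with the marking $P_n=v(n)$ is an equivalence. Its inverse is given by $\BBB(n,m)=\ddd(P_n,P_m)$ for $n\ge m$ and $\BBB(n,m)=0$ otherwise.
\end{proposition}

\begin{proof}
Given $(\BBB,\ddd,v)$, we have $\BBB(n,m)=0$ for $n<m$ because $I$ is nilpotent. For $n\ge m$ the composition $\BBB(n,m)\lra\ddd(P_n,P_m)\lra\AAA(n,m)$ is surjective, so the $P_n$ form a marking. By Lemma \ref{lemhom} and Nakayama, the first map is bijective. Conversely, by Lemma \ref{lemhom} the formula in the statement turns a marking into a deformation of $u_J$.

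Let $\Phi:\ddd\lra\ddd'$ preserve markings. A choice of isomorphisms of lifts $\Phi(P_n)\cong P'_n$ determines a functor $\BBB\lra\BBB'$ and a morphism in $\Def(u_J)$ above $\Phi$, and all morphisms above $\Phi$ arise in this way. Two choices differ by automorphisms of the $P'_n$ which reduce to the identity. These belong to $\BBB'(n,n)$ and form a natural isomorphism between the two functors $\BBB\lra\BBB'$. So the two morphisms coincide.
\end{proof}

\subsection{Sequences of finite width}
The sequence is \emph{$\Z$-generating} if $u$ induces an equivalence $\ccc\cong\Qmod(\AAA)$ \cite[\S 3.4]{DL}. In that case $u^*$ is fully faithful and has an exact left adjoint $\pi$, which kills every module $M$ with $M(n)=0$ for $n\gg0$. In particular, $u^*$ preserves injectives.

Suppose $\AAA(n,n)=k$ for all $n$, and let $S_n$ be the left $\AAA$-module with value $k$ at $n$ and $0$ elsewhere. Consider a complex $Q$ of finite sums of left modules $\AAA(m,-)$. Replacing $\AAA(m,-)$ by $\ooo(-m)$ reverses the arrows and gives a cochain complex $K$ in $\ccc$, with
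$$u^*C\otimes_\AAA Q_i=\ccc(K^i,C).$$

\begin{definition}\label{defwidth}
A $\Z$-generating sequence with $\AAA(n,n)=k$ has \emph{width at most $w$} if every $S_n$ has a projective resolution $Q$ such that:
\begin{enumerate}
\item $Q_0,\dots,Q_4$ are finite sums of modules $\AAA(m,-)$ with $n-w\le m\le n$;
\item the corresponding complex $0\to K^0\to K^1\to K^2\to K^3\to K^4$ is exact, and remains so after applying $V\otimes_k-$ for $V\in\mmod(k)$.
\end{enumerate}
\end{definition}

\begin{example}\label{exgraded}
Let $k$ be a field, and suppose that $\AAA$ is the $\Z$-algebra of a connected graded algebra $A$. Take for $Q$ a shift of the minimal resolution of the left module $k$. Then (1) says that $\Tor^A_i(k,k)$ is finite dimensional and lives in degrees $\le w$ for $i\le4$. Condition (2) holds as soon as the groups $\Ext^i(k,A)$ of left modules are finite dimensional for $i\le3$. This is automatic if $A$ is commutative and finitely generated. If in addition $A$ is Koszul, the width is at most $4$.
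\end{example}

\begin{proposition}\label{propwidth}
If the sequence has width at most $w$, then $u_J$ is $2$-dense for every finite interval $J$ with at least $w$ elements.
\end{proposition}

\begin{proof}
Write $J=[p,q]$, so that $q+1-w\ge p$. Let $E,E'$ be injective and $V\in\mmod(k)$. Put $Y=\Hom_k(V,E)$ and $M=u^*Y$, and let $N=M_{\ge p}$ be the submodule which agrees with $M$ in degrees $\ge p$ and vanishes in lower degrees.

Take $n>q$, and let $Q$ and $K$ be as in Definition \ref{defwidth}. For $i\le4$, only modules $\AAA(m,-)$ with $m\ge p$ occur in $Q_i$. Hence
$$N\otimes_\AAA Q_i=M\otimes_\AAA Q_i=\ccc(V\otimes_kK^i,E).$$
Since $E$ is injective, it follows that
\begin{equation}\label{eqtor}
\Tor^\AAA_i(N,S_n)=0\qquad(i\le3,\ n>q).
\end{equation}

The case $i=0$ says that $N$ is generated in the degrees $p,\dots,q$. Choose a surjection $F_0\lra N$ from a sum of modules $\AAA(-,m)$ with $m\in J$. Since $F_0\otimes_\AAA S_n=0$ for $n>q$, the kernel satisfies \eqref{eqtor} for $i\le2$. Continuing, we obtain a resolution $F$ of $N$ by sums of modules $\AAA(-,m)$ with $m\ge p$, such that only $m\in J$ occur in $F_0,\dots,F_3$.

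Restriction to $J$ is exact. It sends $\AAA(-,m)$ to a representable module if $m\in J$ and to zero if $m>q$. So $F|_J$ is a projective resolution of $u_J^*Y$. Moreover $\Hom_{\AAA_J}(F_i|_J,u_J^*E')=\Hom_\AAA(F_i,u^*E')$ for $i\le3$. For $i\le2$ we therefore have
$$\Ext^i_{\AAA_J}(u_J^*Y,u_J^*E')=\Ext^i_\AAA(N,u^*E').$$
For $i=1,2$ this vanishes, since $u^*E'$ is injective. For $i=0$ it equals $\ccc(\pi N,E')=\ccc(Y,E')$, since $\pi(M/N)=0$. The case $V=k$ of this last equality says that $u_J^*$ is fully faithful on injectives.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $(\ooo(n))_{n\in\Z}$ be a $\Z$-generating sequence of flat objects in $\ccc$ satisfying \eqref{eqB}. Suppose that one of the following holds:
\begin{enumerate}
\item $J=\Z$;
\item the sequence is a geometric helix and $(\ooo(-j))_{j\in J}$ is a thread;
\item the sequence has width at most $w$, and $J$ is a finite interval with at least $w$ elements.
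\end{enumerate}
Then the formula of Proposition \ref{propmark} defines an equivalence of deformation functors
$$\Dab(\ccc,J)\lra\Dlin(\AAA_J).$$
Under these equivalences, $\rho_J$ forgets the part of a marking outside $J$, and $\lambda$ forgets the whole marking.
\end{theorem}

\begin{proof}
By Theorem \ref{thmdense} and Proposition \ref{propmark}, it suffices to show that $u_J$ is $2$-dense. In case (1), $u^*$ is fully faithful and preserves injectives. Case (3) is Proposition \ref{propwidth}.

In case (2), the thread is a strong exceptional collection of compact generators, so the derived functor of $u_J^*$ is an equivalence $D(\ccc)\cong D(\AAA_J)$. Let $E$ be injective and let $G$ be a resolution of $V$ by finite free $k$-modules. By (D1), $\Hom_k(G,E)$ is an injective resolution of $Y=\Hom_k(V,E)$, and it remains a resolution after applying $u_J^*$. So $Y$ is acyclic for $u_J^*$, and $\Ext^i_{\AAA_J}(u_J^*Y,u_J^*E')=\Ext^i_\ccc(Y,E')$ for all $i$ and all injectives $E'$.

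The description of $\rho_J$ is clear from the formula. For a deformation $\BBB$ of $\AAA$, the category $\Qmod(\BBB)$ is the induced deformation of $\ccc$ \cite[Proposition 4.4]{DL}. Since localization is exact, $\BBB\lra\Qmod(\BBB)$ is a deformation of $u$. This identifies $\lambda$.
\end{proof}

In particular, $\lambda$ is an equivalence if and only if every deformation of $\ccc$ has exactly one $\Z$-marking.

\begin{corollary}\label{cormain}
Let $(\ooo(n))_{n\in\Z}$ be a $\Z$-generating sequence of flat objects. Suppose that for all $V\in\mmod(k)$ and $m\le n$ we have
$$\Ext^1_\ccc(\ooo(m),V\otimes_k\ooo(n))=0,\qquad\Ext^2_\ccc(\ooo(n),V\otimes_k\ooo(n))=0.$$
Then both functors in \eqref{eqDL} are equivalences, for every $J$ as in Theorem \ref{main}.
\end{corollary}

\begin{proof}
By (D3), each $\ooo(n)$ has a unique flat lift to every deformation. By Lemma \ref{lemhom}, \eqref{eqB} holds and these lifts form a marking.
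\end{proof}

Cases (1) and (2) of the corollary contain the equivalences of \cite[Theorems 4.5 and 5.15]{DL}.

\section{Projective schemes}\label{parproj}

From now on $k$ is a field, so that $R$ is Artinian local. Let $X$ be a projective $k$-scheme with $H^0(X,\ooo)=k$, and let $L$ be an ample line bundle with
\begin{equation}\label{eqH1}
H^1(X,L^n)=0\qquad(n>0).
\end{equation}
We take $\ccc=\Qch(X)$ and $\ooo(n)=L^n$. In this section we determine exactly when the functors in \eqref{eqDL} are equivalences.

\subsection{Four objects}
The ring $A=\bigoplus_{n\ge0}H^0(X,L^n)$ is finitely generated, and the sequence $(L^n)$ is $\Z$-generating by Serre's theorem. Let $w(L)$ be the largest degree occurring in $\Tor_i^A(k,k)$ for $i\le4$. By Example \ref{exgraded}, the sequence has width at most $w(L)$. This does not use \eqref{eqH1}, so Theorem \ref{main} applies to any ample line bundle.

We call $L$ \emph{sufficiently ample} if \eqref{eqH1} holds and $w(L)\le4$. All high powers of a very ample line bundle are sufficiently ample. Indeed, they satisfy \eqref{eqH1} by Serre vanishing. Their section rings are high Veronese subrings of the homogeneous coordinate ring, and these are Koszul by \cite{Ba}.

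For explicit computations, fix a finite affine cover $(U_i)$ of $X$ on which $L$ is trivial. We use the following result.

\begin{enumerate}
\item[(D4)] \cite{L2,DLL} Taking quasi-coherent modules gives a bijection between equivalence classes of deformations $\aaa$ of $\ooo$ as a twisted presheaf of algebras on the intersections of the $U_i$, and equivalence classes of abelian deformations of $\Qch(X)$.
\end{enumerate}

A flat lift of $L^n$ is free of rank one on each $U_i$. So it is given by transition units satisfying the twisted cocycle condition.

\begin{theorem}\label{thmproj}
Let $J$ be $\Z$ or a finite interval with at least $w(L)$ elements; for sufficiently ample $L$ one may take $J=[0,3]$. Then $\Dlin(\AAA_J)$ is equivalent to the functor of abelian deformations of $\Qch(X)$ equipped with an isomorphism class of flat lifts of $L^{-j}$ for each $j\in J$. The resulting functor
$$\lambda_J:\Dlin(\AAA_J)\lra\Dab(\Qch(X))$$
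is fully faithful if and only if $H^1(X,\ooo)=0$, and it is essentially surjective if and only if $H^2(X,\ooo)=0$.
\end{theorem}

\begin{proof}
Any family of flat lifts is a marking. For $n>m$ the required surjectivity follows from \eqref{eqH1} and Lemma \ref{lemhom}, and for $n=m$ it holds because $\AAA(n,n)=k$. So the first statement is Theorem \ref{main}.

We have $\Ext^i(L^n,L^n)=H^i(X,\ooo)$. By (D3), lifts are unique if $H^1(X,\ooo)=0$ and they exist if $H^2(X,\ooo)=0$. For the converses take $R=k[t]/(t^2)$. If $H^1(X,\ooo)\ne0$, each $L^n$ has several lifts to the trivial deformation. If a cocycle $\alpha$ represents a non-zero class in $H^2(X,\ooo)$, twist $\ooo\otimes_kR$ by $1+t\alpha$. A lift of $L^n$ to this deformation would make $\alpha$ a coboundary.
\end{proof}

For instance, let $X$ be a smooth Fano variety in characteristic zero. By Kodaira vanishing, $\lambda_J$ is an equivalence for every ample $L$ and every $J$ as in the theorem. For $\PP^d$ and $L=\ooo(1)$ we have $w(L)=\min(d+1,4)$, whereas a thread has $d+1$ members. The number four cannot be lowered.

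\begin{proposition}\label{propthree}
Let $\mathfrak{c}$ be a $k$-linear category on at most three ordered objects, with endomorphism rings $k$ and with morphisms in one direction only. For $d\ge3$, the functors $\Dlin(\mathfrak{c})$ and $\Dab(\Qch(\PP^d))$ are not equivalent.
\end{proposition}

\begin{proof}
A deformation of $\mathfrak{c}$ is given by at most one bilinear map between free modules, subject to no condition. So $\Dlin(\mathfrak{c})$ is unobstructed.

Let $x,y,z$ be three of the coordinates on an affine chart of $\PP^d$. The vector fields $\partial_x$, $\partial_y$, $\partial_z$ and $x\partial_x$ are global, so
$$f*g=fg+t(\partial_xf\,\partial_yg+x\partial_xf\,\partial_zg)$$
defines a deformation over $k[t]/(t^2)$. If it extended over $k[t]/(t^3)$, then by (D4) so would the algebra on the chart. There we would have $[x,y]\equiv t$, $[x,z]\equiv tx$ and $[y,z]\equiv0$ modulo $t^2$. This gives
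$$[x,[y,z]]+[y,[z,x]]+[z,[x,y]]=t^2\neq0,$$
contradicting the Jacobi identity.
\end{proof}

\subsection{Restriction to a window}

\begin{theorem}\label{thmres}
Let $J$ range over the finite intervals with at least $w(L)$ elements. If $H^1(X,\ooo)\ne0$, then no $\rho_J$ is fully faithful. If $H^1(X,\ooo)=0$, then every $\rho_J$ is fully faithful, and there is an $N$ such that $\rho_J$ is an equivalence whenever $J$ has at least $N$ elements.
\end{theorem}

\begin{proof}
By Theorem \ref{thmproj}, the fibres of $\rho_J$ are the sets of choices of lifts of the $L^{-j}$ with $j\notin J$. This gives the statements on full faithfulness, as in the proof of that theorem.

Assume $H^1(X,\ooo)=0$ and fix one interval $J_0$. Let $W$ be $k$ in characteristic zero and a Cohen ring of $k$ otherwise. Every $R$ admits the structure of a $W$-algebra. Choose bases in $\AAA_{J_0}$, and let $S$ be the completed local ring at $\AAA_{J_0}$ of the $W$-scheme of structure constants. Then $S$ is noetherian, and every deformation of $\AAA_{J_0}$ is induced by a local map $S\lra R$. For $J\supseteq J_0$, let $G_J(R)$ be the set of those maps for which this deformation extends to $\AAA_J$.

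Let $R_1\to R_0\leftarrow R_2$ be given with the first map surjective. Consider a deformation of $\AAA_{J_0}$ over $R_1\times_{R_0}R_2$ whose images over $R_1$ and $R_2$ extend to $\AAA_J$. Restriction from $J$ to $J_0$ is fully faithful, so the two extensions become isomorphic over $R_0$. After rescaling by units of $R_0$, the isomorphism is the identity on $J_0$. The fibre product of the two extensions is then an extension over $R_1\times_{R_0}R_2$. So $G_J$ preserves such fibre products, and it is pro-representable by Schlessinger's criterion \cite[Theorem 2.11]{Sch}. As it is a subfunctor of $\Hom(S,-)$, it is pro-represented by a quotient $S/\mathfrak{i}_J$.

The ideals $\mathfrak{i}_J$ increase with $J$, so they are constant from some interval $J_1$ on. Thus, if the $L^{-j}$ with $j\in J_1$ lift to an abelian deformation, then all powers of $L$ lift. Applying the autoequivalences $-\otimes L^a$, we see that the same holds for every interval at least as long as $J_1$.
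\end{proof}

\section{Lifting the powers of an ample line bundle}\label{parpow}

The bound $N$ in Theorem \ref{thmres} is not effective. In this section $k$ has characteristic zero, so we may regard our Artinian rings as $k$-algebras. We show that for smooth $X$ and sufficiently ample $L$ one can take $N=4$, and that there is no uniform bound for singular $X$.

\subsection{Smooth varieties}
Let $X$ be smooth and projective of dimension $d$, with $H^0(X,\ooo)=k$. The key point is that the obstruction to lifting $L^n$ is quadratic in $n$ to all orders. To first order this is visible from the decomposition $\HH^2(X)=H^2(\ooo)\oplus H^1(T_X)\oplus H^0(\wedge^2T_X)$, compare \cite{To}. To higher orders we control the semiregularity map of \cite{BF} by means of Goodwillie's theorem. That method, including its use for associative algebras, is due to Pridham \cite[\S 1]{Pr}. We carry it out in the case we need and combine it with the hard Lefschetz theorem.

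Let $\bbb$ be a presheaf of connective dg algebras on our cover, over a commutative dg algebra $T$. We define $\HH(\bbb/T)$, $\HC(\bbb/T)$, $\HC^-(\bbb/T)$ and $\HP(\bbb/T)$ by totalizing the usual complexes over the cover. For $\bbb=\ooo$ and $T=k$ we write $\HH(X)$, and so on. There is an exact sequence $\HC_{-1}\overset{B}{\lra}\HC^-_0\lra\HP_0$. We use the following facts.

\begin{enumerate}
\item[(H1)] We have $\HH_i(X)=\bigoplus_pH^{p-i}(X,\Omega^p)$. Since the Hodge to de Rham spectral sequence degenerates, $\HH_i(X)\lra\HC_i(X)$ is injective and $\HP_{i+2}(X)\lra\HC_i(X)$ is surjective \cite{We}.
\item[(H2)] The functor $\HP(-/k)$ is invariant under quasi-isomorphisms and nilpotent extensions of connective algebras \cite{G1,G2}.
\item[(H3)] Perfect modules have a natural Chern character $\ch$ in $\HC^-_0(-/k)$ \cite{G2}. For a line bundle on a (derived) scheme, its image in $\HH_0$ is $\exp(c_1)$, where $c_1$ is $d\log$ of the transition data \cite{TV}. For a line bundle on $X$, its image in $\HP_0(X)$ is the de Rham Chern character.
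\end{enumerate}

\begin{proposition}\label{propquad}
Let $L$ be any ample line bundle on $X$. Let $R'\lra R$ be a surjection with one-dimensional kernel $k\tau$, and let $\ddd'$ be a deformation of $\Qch(X)$ over $R'$ with reduction $\ddd$ over $R$. Suppose we are given flat lifts $P_n\in\ddd$ of $L^n$ for all $n\in\Z$, at least one of which lifts to $\ddd'$. Then the obstruction $o_n\in H^2(X,\ooo)$ to lifting $P_n$ to $\ddd'$ is a polynomial in $n$ of degree at most two.
\end{proposition}

\begin{proof}
We may assume that $d\ge2$ and, after applying an autoequivalence $-\otimes L^a$, that $P_0$ lifts. Local generators of a lift of $P_0$ untwist the twisted presheaf given by (D4). So $\ddd'=\Qch(\aaa')$ for a presheaf $\aaa'$ of flat $R'$-algebras deforming $\ooo$. For a commutative dg $R'$-algebra $T$, put $\aaa_T=\aaa'\otimes_{R'}T$. If we lift the transition units of $P_n$ to units $g_{ij}$ of $\aaa'$, then
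\begin{equation}\label{eqobs}
g_{ij}g_{jl}=(1+\tau o_{ijl})g_{il},
\end{equation}
where the cocycle $(o_{ijl})$ represents $o_n$.

Let $T=R'\oplus k\epsilon$, with $\epsilon$ in homological degree one and with differential $\epsilon\longmapsto\tau$. Let $\Lambda=k\oplus k\epsilon$ with zero differential. We have a quasi-isomorphism $T\lra R$ and a map $T\lra\Lambda$. Moreover $\aaa_\Lambda=\ooo\otimes_k\Lambda$, and we grade everything over $\Lambda$ by the \emph{weight} in $\epsilon$.

By means of the quasi-isomorphism, we view $P_n$ as a perfect $\aaa_T$-module. By \eqref{eqobs}, it is glued by the $g_{ij}$ and the homotopies $\epsilon o_{ijl}$. So its base change to $\Lambda$ is the line bundle on $X\times\Spec(\Lambda)$ obtained from $L^n$ by twisting with the cocycle $1+\epsilon o_{ijl}$. Its first Chern class is $nc\pm d(\epsilon o_n)$, where $c=c_1(L)$ and the sign does not depend on $n$.

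\emph{Step 1: the image of $\HC(\aaa_T/T)\lra\HC(\aaa_\Lambda/\Lambda)$ has weight zero.}
By (H1) and (H2), $\HP_{i+2}(\aaa'/k)\lra\HC_i(X)$ is surjective, and it factors through $\HC_i(\aaa'/R')$. The cyclic complex of $\aaa'$ over $R'$ consists of flat $R'$-modules and reduces to that of $X$. Lifting a basis of $\HC_*(X)$ to cycles gives a map into this complex from a graded free $R'$-module with zero differential. This map is a quasi-isomorphism after tensoring with $k$, hence after tensoring with any module of finite length. Therefore
$$\HC_*(\aaa'/R')\lra\HC_*(\aaa_R/R)=\HC_*(\aaa_T/T)$$
is surjective. Since $R'\lra\Lambda$ factors through $k$, the claim follows.

\emph{Step 2: for every $n$, the image in $\HC^-_0(\aaa_\Lambda/k)$ of}
$$x=\sum_{i=0}^{d+1}(-1)^i\binom{d+1}{i}\ch(P_{n+i})\in\HC^-_0(\aaa_T/k)$$
\emph{has no component of weight one.}
By (H2), $\HP_0(\aaa_T/k)=\HP_0(X)$, and there $x$ becomes $e^{nc}(1-e^c)^{d+1}=0$. So $x=B(y)$ for some $y\in\HC_{-1}(\aaa_T/k)$. Let $y_1$ be the weight one component of the image of $y$ in $\HC_{-1}(\aaa_\Lambda/k)$. It suffices to show that $y_1=0$.

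In weight one, the normalized mixed complex of $\Lambda$ over $k$ has basis $\epsilon$ and $B\epsilon=d\epsilon$. By the K\"unneth formula \cite[\S 4.3]{Lod}, the weight one part of $\HC_{-1}(\aaa_\Lambda/k)$ is therefore $\HH_{-2}(X)\epsilon$. The weight one part of $\HC_{-1}(\aaa_\Lambda/\Lambda)$ is $\HC_{-2}(X)\epsilon$. The natural map between them is the canonical one, which is injective by (H1). The image of $y$ in $\HC_{-1}(\aaa_\Lambda/\Lambda)$ comes from $\HC_{-1}(\aaa_T/T)$. By Step 1, $y_1$ thus maps to zero, and so $y_1=0$.

\emph{Step 3.}
By (H3), the weight one component of the image of $\ch(P_n)$ in $\HH_0(\aaa_\Lambda/k)$ is $\pm e^{nc}\,d(\epsilon o_n)$. Up to a fixed sign, the coefficient of $d\epsilon$ in it is
$$f(n)=e^{nc}o_n\in\bigoplus_pH^{p+2}(X,\Omega^p).$$
By Step 2, the $(d+1)$-st differences of $f$ vanish, so $f$ is a polynomial of degree at most $d$. The component $p=0$ shows that $o_n$ is a polynomial in $n$. The component $p=d-2$ shows that $n^{d-2}c^{d-2}o_n$ has degree at most $d$. By the hard Lefschetz theorem, $c^{d-2}:H^2(X,\ooo)\lra H^d(X,\Omega^{d-2})$ is bijective. Hence $o_n$ has degree at most two.
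\end{proof}

\begin{theorem}\label{thmsmooth}
Let $X$ be a smooth projective variety in characteristic zero with $H^0(X,\ooo)=k$, and let $L$ be ample.
\begin{enumerate}
\item If three distinct powers of $L$ have flat lifts to an abelian deformation of $\Qch(X)$, then all powers of $L$ do.
\item Suppose that \eqref{eqH1} holds and that the finite interval $J$ has at least $\max(3,w(L))$ elements. Then $\rho_J:\Dlin(\AAA)\lra\Dlin(\AAA_J)$ is smooth, and in particular essentially surjective. It is an equivalence if and only if $H^1(X,\ooo)=0$.
\end{enumerate}
\end{theorem}

Here \emph{smooth} means the following: given a surjection $R'\lra R$ and a deformation $\BBB$ of $\AAA$ over $R$, every lift of $\BBB_J$ to $R'$ extends to a lift of $\BBB$.

\begin{proof}
In the situation of Proposition \ref{propquad}, if three of the $P_n$ lift, then the polynomial $o_n$ has three zeros. So it vanishes and all the $P_n$ lift. Part (1) follows by induction on the length of $R$. In terms of Theorem \ref{thmproj}, the same statement says that $\rho_J$ is smooth for surjections with one-dimensional kernel, hence for all surjections. The last assertion follows from Theorem \ref{thmres}.
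\end{proof}

For example, let $X$ be a K3 surface and let $L$ be sufficiently ample. Then $\lambda$ is not an equivalence, but restriction from $\AAA$ to $\AAA_{[0,3]}$ is.

\subsection{Singular surfaces}
Let $Y=\PP^2$. For $r\ge1$, let $X_r=\Spec_Y(\ooo_Y\oplus\nnn)$, where $\nnn=\ooo_Y(-3)\oplus\ooo_Y(-2)^{3r}$ is an ideal of square zero. Let $L$ be the pullback of $\ooo_Y(m)$ for some $m>0$. Then $H^0(X_r,\ooo)=k$ and $H^1(X_r,L^n)=0$ for all $n\in\Z$. For suitable $m$, the bundle $L$ is sufficiently ample.

\begin{proposition}\label{propsing}
For every set $\Sigma$ of $r$ integers, there is a deformation of $\Qch(X_r)$ over $R=k[t]/(t^{r+2})$ to which $L^n$ lifts if and only if $n\in\Sigma$. Consequently, if $L$ is sufficiently ample and $J$ has $r\ge4$ elements, then $\rho_J$ is not essentially surjective.
\end{proposition}

\begin{proof}
Write $\nnn=\Omega^2_Y\oplus G_1\oplus\dots\oplus G_r$, where each $G_i$ is a copy of the middle term of the Koszul sequence
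$$0\lra\Omega^2_Y\lra\ooo_Y(-2)^3\lra\Omega^1_Y\lra0.$$
Let $Z_0$ be the first summand of $\nnn$, let $Z_i\subseteq G_i$ be the copy of $\Omega^2_Y$, and put $Z=\bigoplus_{i=0}^rZ_i$. For a local function $f$ on $Y$, let $\delta_f$ be the endomorphism of $\nnn$ which is zero on $Z_0$ and is given on $G_i$ by
$$G_i\lra\Omega^1_Y\overset{df\wedge-}{\lra}Z_{i-1}.$$
Then $\delta_f$ is $\ooo_Y$-linear, it kills $Z$, it satisfies the Leibniz rule in $f$, and $\delta_f\delta_{f'}=0$. Hence
$$(f,y)(f',y')=(ff',\,fy'+f'y+t\delta_{f'}(y))$$
is an associative product on $\aaa=(\ooo_Y\oplus\nnn)\otimes_kR$, and $Z\otimes_kR$ is central. Take the standard cover of $Y$ and a \v{C}ech $2$-cocycle $\omega$ with values in $Z\otimes_kR$, to be chosen below. Twisting $\aaa$ by $1+t\omega$ gives a deformation $\ddd$ of $\Qch(X_r)$ by (D4).

Let $g_{ij}$ be the transition functions of $\ooo_Y(m)$, and consider a flat lift of $L^n$ to $\ddd$. Since $H^1(Y,\ooo_Y)=0$, we can choose local generators for which its transition units are $(1+x_{ij})g_{ij}^n$, with $x_{ij}$ in $\nnn\otimes_kR$. The twisted cocycle condition becomes
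$$x_{ij}+g_{ij}^nx_{jl}g_{ij}^{-n}-x_{il}=t\omega_{ijl}.$$
Conversely, any solution defines a flat object whose reduction is $L^n$, because $H^1(Y,\nnn)=0$. So $L^n$ lifts if and only if $t\omega$ vanishes in $H^2(Y,\nnn^{(n)})$, where $\nnn^{(n)}$ is glued from $\nnn\otimes_kR$ by the maps
$$y\longmapsto g_{ij}^nyg_{ij}^{-n}=y-nt\,g_{ij}^{-1}\delta_{g_{ij}}(y).$$

The sheaf $\nnn^{(n)}$ is an extension of $(\Omega^1_Y)^r\otimes_kR$ by $Z\otimes_kR$. As $H^2(Y,\Omega^1_Y)=0$, the group $H^2(Y,\nnn^{(n)})$ is the cokernel of the connecting map
$$\bigoplus_{i=1}^rRb_i=H^1(Y,\Omega^1_Y)^r\otimes_kR\lra H^2(Y,Z)\otimes_kR=\bigoplus_{i=0}^rRe_i.$$
Both the connecting map of the Koszul sequence and the product with $c_1(\ooo_Y(m))$ are isomorphisms $H^1(Y,\Omega^1_Y)\cong H^2(Y,\Omega^2_Y)$. So, for suitable bases, the map is $b_i\longmapsto e_i-\gamma nt\,e_{i-1}$, with $\gamma\in k^\times$ independent of $n$ and $i$. Its cokernel is identified with $R$ by $e_i\longmapsto(\gamma nt)^i$.

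Now choose $\omega$ with class $\sum_i\omega_ie_i$, where $\sum_i\omega_iz^i=\prod_{s\in\Sigma}(z-\gamma st)$ in $R[z]$. Then $t\omega$ maps to
$$\gamma^rt^{r+1}\prod_{s\in\Sigma}(n-s)\in R,$$
which vanishes exactly when $n\in\Sigma$. For the last statement take $\Sigma=-J$. Then $\ddd$ has a $J$-marking but no $\Z$-marking, and Theorem \ref{thmproj} applies.
\end{proof}

\end{document}
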